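\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\OO}{{\rm O}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\kl}{{\mathcal L}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\od}{{\rm odd}}

\begin{document}

\title[Picard lattices and Galois actions]{On Picard lattices of K3 surfaces, Galois actions and splitting fields}
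\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We determine which lattices with a finite group of isometries occur as the geometric Picard lattice,
with its Galois action, of a K3 surface in characteristic zero. Besides two familiar conditions there is
exactly one further obstruction, a reciprocity law for determinants.

From this we derive the optimal divisibility bound for the degree of the field of definition of the
geometric Picard group of a K3 surface.
\end{abstract}

\maketitle

Silverberg \cite{Si} bounded the degree of the field extension needed to define all endomorphisms of an
abelian variety. The optimal divisibility bound was found by Guralnick and Kedlaya \cite{GK}, and the largest
degree by R\'emond \cite{Re}. For surfaces the corresponding question concerns divisor classes.
In the case of cubic surfaces it is Manin's inverse Galois problem for subgroups of $W(E_6)$, solved over $\QQ$
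by Elsenhans and Jahnel \cite{EJ}.

Let $X$ be a K3 surface over a field $k$ of characteristic zero. Then $\Gal(\bar k/k)$ acts on the lattice
$\Pic(X_{\bar k})$ through a finite group $G_X=\Gal(k_X/k)$, and $k_X$ is called the \emph{splitting field}.
This action governs the algebraic Brauer group of $X$ and enters the description of its ample cone and its
automorphisms \cite{BLvL}. Our first result lists the actions that occur.

\begin{thm}\label{thm:main}
Let $N$ be an even lattice of signature $(1,\rho-1)$ and $G\subset\OO(N)$ a finite subgroup.
The following are equivalent:\\
i) $(N,G)\simeq(\Pic(X_{\bar k}),G_X)$ for a K3 surface $X$ over a field $k$ of characteristic zero.\\
ii) $(N,G)\simeq(\Pic(X_{\bar k}),G_X)$ for a K3 surface $X$ over a number field $k$.\\
iii) The pair $(N,G)$ is admissible.
\end{thm}

Write $\Lambda=E_8(-1)^{\oplus2}\oplus U^{\oplus3}$ for the K3 lattice, and call a vector of square $-2$ a
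\emph{root}. The pair $(N,G)$ is \emph{admissible} if it has the following three properties.
\begin{itemize}
\item[(A1)] There is a primitive embedding $N\subset\Lambda$.
\item[(A2)] The coinvariant lattice $N_G:=(N^G)^\perp$ is negative definite and has no roots.
\item[(A3)] For each $g\in G$ there is a sign $\varepsilon$ such that, for every prime $p$, the isometry $g$
extends to an isometry of $\Lambda\otimes\ZZ_p$ of determinant $\varepsilon$.
\end{itemize}
Condition (A3) involves only finitely many primes and is automatic for $\rho\leq10$. In general it does not follow
from the other two, see Example \ref{ex:det}.

\medskip

Since $G_X$ fixes an ample class, it embeds into $\GL_{19}(\QQ)$. Minkowski's theorem then shows that $[k_X:k]$ divides
$2^{35}\cdot3^{13}\cdot5^4\cdot7^3\cdot11\cdot13\cdot17\cdot19$. We know of no better general bound in the literature.
The K3 counterpart of the theorem of Guralnick and Kedlaya reads as follows.

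\begin{thm}\label{thm:bound}
For every K3 surface $X$ over a field $k$ of characteristic zero, the degree $[k_X:k]$ divides
$$2^{28}\cdot3^{9}\cdot5^4\cdot7^3\cdot11\cdot13\cdot17\cdot19 .$$
This number is the least common multiple of the degrees $[k_X:k]$ of K3 surfaces over number fields.
\end{thm}

The algebraic Brauer groups $\Br_1(X)/\Br_0(X)$ of K3 surfaces are uniformly bounded, see
\cite[Prop.\ 6.3]{VAV}. We can now say which primes appear.

\begin{cor}\label{cor:Br}
A prime $p$ divides $|\Br_1(X)/\Br_0(X)|$ for some K3 surface $X$ over some number field if and only if $p\leq19$.
\end{cor}

\noindent
{\bf Outline.} We use two features of coinvariant lattices in the cohomology of a K3 surface: they have no
roots, and the discriminant groups involved have few generators. For symplectic automorphisms this is the method of Nikulin
and Kond\=o, see \cite{Ko}. It was applied to sigma models in \cite{GHV} and to autoequivalences in \cite{Hu},
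and Auel and Shaikh \cite{AS} use the absence of roots to constrain Frobenius actions over finite fields.
Symplectic groups act trivially on the discriminant group $N^*/N$. Galois groups and monodromy groups (for the latter
see \cite{DHNT}) need not, and both theorems depend on controlling this action.

Section \ref{sec:adm} discusses admissibility and proves that it is necessary.
In Section \ref{sec:conj} we show that an admissible group preserves a component, over $\QQ$, of the space of
$N$-polarized K3 surfaces. Theorem \ref{thm:main} follows by specialization in Section \ref{sec:proof}.
Section \ref{sec:bound} bounds admissible $2$-groups and $3$-groups and constructs the examples needed for
Theorem \ref{thm:bound}.

\section{Admissible pairs}\label{sec:adm}

\subsection{}\label{sec:h}
For a lattice $L$ let $A_L=L^*/L$. The minimal number of generators of a finite abelian group $A$ is
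$\ell(A)=\max_p\dim A[p]$. Given a primitive embedding $N\subset\Lambda$ we put
$$T:=N^\perp\quad\text{and}\quad d:=\rk\,T=22-\rho .$$
There is an isomorphism $A_N\simeq A_T$, equivariant for isometries of $\Lambda$ preserving $N$, and likewise over
$\ZZ_p$. In particular
\begin{equation}\label{eq:length}
\ell(A_N)\leq d .
\end{equation}

Condition (A2) holds if and only if there is a class $h\in N^G$ with $(h)^2>0$ that is orthogonal to no root of $N$.
Indeed, given $h$ one has $N_G\subset h^\perp$. Conversely, the root hyperplanes are locally finite in the positive
cone and under (A2) none of them contains $N^G$, so a general positive $h\in N^G$ will do
(cf.\ \cite[Sec.\ 2.2]{Hu}). We always fix such an $h$. It follows that admissibility passes to subgroups of $G$.

\subsection{}
Witt's theorem holds for $\Lambda\otimes\ZZ_p$ and every $p$: an isometry between primitive submodules extends to an
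isometry of $\Lambda\otimes\ZZ_p$, see \cite[\S4]{Kn}. So each $g\in\OO(N)$ has some extension to $\Lambda\otimes\ZZ_p$, and
(A3) does not depend on the embedding.

\begin{lem}\label{lem:det}
Let $g\in\OO(N)$.\\
i) If $\dim A_N[p]<d$, then $g$ has extensions to $\Lambda\otimes\ZZ_p$ of both determinants.\\
ii) If $\dim A_N[p]=d$ and $p$ is odd, then $\det(g\,|\,A_N[p])=\pm1$ and every extension has determinant
$\det(g)\cdot\det(g\,|\,A_N[p])$.
\end{lem}

\begin{proof}
In case i) the lattice $T\otimes\ZZ_p$ has a non-zero even unimodular summand. This contains a vector $v$ with
$(v)^2/2$ a unit, and we may compose any extension with the reflection in $v$.
In case ii) one has $A_N[p]\simeq A_T[p]\simeq T/pT$ equivariantly, and the determinant of an isometry of
$T\otimes\ZZ_p$ can be read off modulo $p$.
\end{proof}

\begin{ex}\label{ex:det}
Let $N=U\oplus E_8(-1)^{\oplus2}\oplus\ZZ e_1\oplus\ZZ e_2$ with $(e_i)^2=-30$. It satisfies (A1) with $d=2$.
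Take $u\in U$ with $(u)^2=666$ and put $v=3u+10(e_1+e_2)$. Then $(v)^2=-6$ and $(v.N)\subset3\ZZ$.
The reflection $g(y)=y+(y.v)v/3$ thus generates a subgroup of $\OO(N)$ satisfying (A2). It has determinant $-1$
on $A_N[3]$ and acts trivially on $A_N[5]$. Both spaces have dimension two, so (A3) fails.
\end{ex}

\subsection{}
The next proposition collects standard facts.

\begin{prop}\label{prop:nec}
For a K3 surface $X$ over a field $k$ of characteristic zero, $(\Pic(X_{\bar k}),G_X)$ is admissible.
\end{prop}

\begin{proof}
Descending $X$ to a finitely generated field does not change the geometric Picard lattice and can only enlarge
$G_X$. So assume that $k$ is finitely generated. An embedding $\bar k\subset\CC$ gives (A1).
An ample class on $X$ is invariant and, by Riemann--Roch, orthogonal to no root. This gives (A2).

A Galois element inducing $g$ acts on $H^2(X_{\bar k},\ZZ_p(1))\simeq\Lambda\otimes\ZZ_p$ by an isometry extending $g$.
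Spread $X$ out to a smooth projective family over a normal scheme of finite type over $\ZZ$.
By the Weil conjectures the determinant of a Frobenius element is independent of $p$, for $p$ different from the
residue characteristic. By Chebotarev's theorem the determinant characters of $\Gal(\bar k/k)$ for any two primes
coincide. This is (A3).
\end{proof}

\section{Galois conjugates of lattice polarized K3 surfaces}\label{sec:conj}

In this section $(N,G)$ is admissible, and $N\subset\Lambda$ and $h$ are fixed. For the Torelli theorems, the period
map and deformations of K3 surfaces we refer to \cite{HK3}. Tate twists are suppressed in singular cohomology.

\subsection{}
Consider pairs $(X\subset\PP^r,j)$, where $j\colon N\to\Pic(X)$ is a primitive isometric embedding and the K3 surface $X$
is embedded by the complete linear system $|j(3h)|$. They are parametrized by a $\QQ$-scheme $\widetilde S$, obtained from
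the relative Picard scheme over an open subscheme $\mathcal H$ of the Hilbert scheme of $\PP^r$. It is finite over
$\mathcal H$, hence quasi-projective. It is smooth because $(X,j)$ is unobstructed in characteristic zero.
The group $G$ acts freely on $\widetilde S$ over $\mathcal H$ by $j\mapsto j\circ g^{-1}$.

The \emph{type} of a complex point $(X,j)$ is the isomorphism class of the embedding $j\colon N\to H^2(X,\ZZ)$.

\begin{lem}\label{lem:type}
Every primitive embedding of $N$ into an even unimodular lattice $\Lambda'$ of signature $(3,19)$ is the type of a complex point.
Complex points of the same type lie on the same connected component of the $\QQ$-scheme $\widetilde S$.
\end{lem}

\begin{proof}
Let $\Omega$ be the period domain of $N^\perp\subset\Lambda'$. It has two components, exchanged by complex conjugation.
Let $\Omega^{\rm o}\subset\Omega$ consist of the periods orthogonal to no root of $h^\perp\subset\Lambda'$.
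No such root lies in $N$, so we have removed a locally finite union of proper analytic subsets. Hence $\Omega^{\rm o}$
also has two components.

By the surjectivity of the period map and the Torelli theorems, $\Omega^{\rm o}$ parametrizes the
$\Lambda'$-marked K3 surfaces on which $N$ is algebraic and $h$ is ample. On these $3h$ is very ample, and the choices of
a projective embedding form a connected space. So points with periods in the same component of $\Omega^{\rm o}$ are joined by a
path in $\widetilde S(\CC)$. Finally, the complex conjugate of a point has the same type and the conjugate period,
and it lies on the same component of the $\QQ$-scheme $\widetilde S$.
\end{proof}

\subsection{}
We need the main theorem of complex multiplication for K3 surfaces, due to Rizov \cite{Ri}
(see also \cite[Cor.\ 4.4]{MP} and \cite{Va}), in the following special case.

\smallskip
\emph{Let $X$ be a complex K3 surface of Picard number $20$ with $P=T(X)\otimes\QQ$, and let $E=\QQ(\sqrt{-\det P})\subset\CC$,
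so that $\SO(P)$ is the norm one torus of $E$. Let $s$ be a finite idele of $E$, and let $\tau\in{\rm Aut}(\CC/E)$ restrict to
the Artin symbol of $s$. Then there is a Hodge isometry $\eta\colon P\to T(X^\tau)\otimes\QQ$ such that the map
$P\otimes\Af\to T(X^\tau)\otimes\Af$ induced by $\tau$ on $H^2_{\text{\rm\'et}}(\,\cdot\,,\Af(1))$ is $\eta\circ(s/\bar s)$.}
\smallskip

The other normalization of the Artin map replaces $s$ by $s^{-1}$, which makes no difference below.
By Hilbert 90, every element of $\SO(P\otimes\Af)$ is of the form $s/\bar s$. Its spinor norm is ${\rm Nm}(s)$.

\subsection{}
Let $S_0$ be the component of $\widetilde S$ containing the points of type $N\subset\Lambda$.
Let $\kl$ be the set of even unimodular lattices $\Lambda'$ of rank $22$ in $\Lambda\otimes\QQ$ that contain $N$ primitively and for which
the points of type $N\subset\Lambda'$ lie on $S_0$. Extending isometries by the identity on $N$, the group
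$\OO(T\otimes\Af)$ acts on lattices in $\Lambda\otimes\QQ$. The subgroup $\OO(T\otimes\QQ)$ does not change types and therefore
preserves $\kl$.

\begin{prop}\label{prop:adelic}
The set $\kl$ is preserved by $\SO(T\otimes\Af)$.
\end{prop}

\begin{proof}
Let $\Lambda'\in\kl$. Call a positive plane $P\subset T\otimes\QQ$ \emph{good} for $\Lambda'$ if no root of $\Lambda'$ is
orthogonal to both $P$ and $h$. A good plane is the period of a point $(X,j)\in S_0(\CC)$ of Picard number $20$ with
$H^2(X,\ZZ)=\Lambda'$. Given $u=s/\bar s\in\SO(P\otimes\Af)$, take $\tau$ and $\eta$ as above, and extend $\eta$ to
$H^2(X,\QQ)$ by the map $\Pic(X)\to\Pic(X^\tau)$. Then $\eta\circ j=j^\tau$. As $\tau$ preserves integral \'etale cohomology,
$\eta^{-1}(H^2(X^\tau,\ZZ))=u\Lambda'$. The point $(X^\tau,j^\tau)$ again lies on $S_0$, so
\begin{equation}\label{eq:CM}
u\Lambda'\in\kl\quad\text{for all }u\in\SO(P\otimes\Af).
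\end{equation}
If $d=2$, the plane $P=T\otimes\QQ$ is good and we are done.

Let $d\geq3$, so that $T$ is indefinite, and let $\theta\colon\SO(T\otimes\Af)\to\Af^\times/(\Af^\times)^2$ be the spinor norm.
Every positive rational number is the spinor norm of an element of $\SO(T\otimes\QQ)$. By strong approximation, the
rational elements of spinor norm one are dense in $\ker\theta$. For both facts see \cite[101:8, 104:4]{OM}.
Stabilizers of lattices are open, so every $v$ with $\theta(v)\in\QQ_{>0}$ preserves $\kl$.

Now take any positive plane $P\subset T\otimes\QQ$, with field $E$, and put
$$H_E=\QQ_{>0}\cdot{\rm Nm}\big((E\otimes\Af)^\times\big).$$
For a given $\Lambda'\in\kl$ some translate $P'$ of $P$ under $\SO(T\otimes\QQ)$ is good, because these translates are dense among the
real positive planes. Any $v$ with $\theta(v)\in H_E$ can be written as $v'u$ with
$u\in\SO(P'\otimes\Af)$ and $\theta(v')\in\QQ_{>0}$. By (\ref{eq:CM}), $v\Lambda'\in\kl$. So the group $\theta^{-1}(H_E)$
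preserves $\kl$, and $\theta$ maps it onto $H_E$ modulo squares.

By class field theory $H_E$ has index two in $\Af^\times$ and determines $E$. It thus suffices to find two planes
with different fields. Choose orthogonal $f_1,f_2,f_3\in T$ with $(f_1)^2,(f_2)^2>0>(f_3)^2$.
The indefinite space $\QQ f_2\oplus\QQ f_3$ contains positive vectors $f,f'$ for which $(f)^2/(f')^2$ is not a square.
Take the planes spanned by $f_1,f$ and by $f_1,f'$.
\end{proof}

\begin{cor}\label{cor:stable}
The component $S_0$ is preserved by $G$.
\end{cor}

\begin{proof}
Let $g\in G$, with extensions $g_p\in\OO(\Lambda\otimes\ZZ_p)$ of determinant $\varepsilon$ as in (A3).
Extend $g$ to some $\gamma\in\OO(\Lambda\otimes\QQ)$ of determinant $\varepsilon$, using the identity or a reflection on $T\otimes\QQ$.
Then $v=(\gamma^{-1}g_p)_p$ lies in $\SO(T\otimes\Af)$, so $\gamma^{-1}\Lambda=v\Lambda\in\kl$.
Now $\gamma$ identifies the inclusion $N\subset\gamma^{-1}\Lambda$ with $g\colon N\to\Lambda$.
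Hence, if $(X,j)$ has type $N\subset\Lambda$, then $(X,j\circ g)$ lies on $S_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{}
Clearly ii) implies i), and i) implies iii) by Proposition \ref{prop:nec}. Let $(N,G)$ be admissible.
By Corollary \ref{cor:stable}, $S_0\to S:=S_0/G$ is a connected \'etale Galois cover with group $G$.
The family of K3 surfaces comes from $\mathcal H$ and so descends to $S$. Fix a prime $p$, and let
$$\Gamma\subset\GL(H^2(X,\ZZ_p(1)))$$
be the image of the \'etale fundamental group of $S$, where $X$ is a geometric fibre.
Then $\Gamma$ preserves $N$ and its image in $\OO(N)$ is $G$.

\subsection{}
We conclude with the specialization argument of Serre, Terasoma and Andr\'e, cf.\ \cite{An}.
As $\Gamma$ is a compact $p$-adic Lie group, its Frattini subgroup $\Phi$ is open. Hilbert's irreducibility theorem gives a closed
point $s\in S$, with residue field a number field $k$, such that $\Gal(\bar k/k)$ maps onto $\Gamma/\Phi$. It therefore maps
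onto $\Gamma$, see \cite[\S10.6]{SeMW}. Let $X$ now be the fibre over $s$.

A class in $\Pic(X_{\bar k})$ has a finite orbit under $\Gamma$, hence under the monodromy of the component of $S(\CC)$ through
a point over $s$. By the theorem of the fixed part it stays of type $(1,1)$ on this whole component.
By the local Torelli theorem, a very general fibre has Picard lattice $N$. So $\Pic(X_{\bar k})=N$ and $G_X=G$.\qed

\section{Splitting fields of Picard groups}\label{sec:bound}

By Theorem \ref{thm:main} we have to find, for each prime $p$, the largest order of a $p$-group in an admissible pair.

\subsection{}
Let $(N,G)$ be admissible. The group $G$ acts faithfully on the space $V=h^\perp\subset N\otimes\QQ$, of dimension
$$n=\rho-1=21-d\leq19 ,$$
and $N\cap V$ has no roots.

Every finite $p$-subgroup of $\GL_n(\QQ)$ is conjugate to a subgroup of $\mu_p\wr\mathfrak S_m$, where
$m=\lfloor n/(p-1)\rfloor$, acting on the sum of $\QQ(\mu_p)^m$ and a trivial representation \cite[\S1]{SeB}.
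In particular its order divides $p^m\,m!$. This is Minkowski's bound, and for $p\geq5$ it gives the exponents in
Theorem \ref{thm:bound}. It also follows that a non-trivial irreducible rational representation of a $p$-group is a direct sum of
$\QQ(\mu_p)$-lines that are permuted transitively, with stabilizers acting through $\mu_p$.

For a subgroup $H\subset G$ put
$$D(H):=\sum_{g\in H}(g-1)A_N\subset A_N,$$
and write $D(g)$ if $H=\langle g\rangle$. By (\ref{eq:length}), $\ell(D(H))\leq d$.

\begin{lem}\label{lem:D}
Let $K=N_H$. Then $D(H)\simeq\sum_{g\in H}(g-1)A_K$, equivariantly for the normalizer of $H$.
An element of $G$ that is the identity on $K$ is the identity on $D(H)$.
\end{lem}

\begin{proof}
The orthogonal projection ${\rm pr}\colon N^*\to K^*$ is onto because $K$ is primitive, and $(g-1)y=(g-1){\rm pr}(y)$ for $g\in H$.
So $M=\sum(g-1)N^*$ equals $\sum(g-1)K^*$. The two groups are $M/(M\cap N)$ and $M/(M\cap K)$, and $M\cap N=M\cap K$.
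\end{proof}

\begin{lem}\label{lem:shear}
Let $I$ be a non-empty finite set, and let a group act on an $\FF_p$-vector space $W$ and map onto a subspace $B\subset\FF_p^I$,
$g\mapsto(b_i(g))$. Suppose there are $v_i,u_i\in W$ with $u_i\ne0$ and
$$gv_i=v_i+b_i(g)u_i,\qquad gu_i=u_i$$
for all $g$ and $i$. Then $\dim W\geq\dim B+1$.
\end{lem}

\begin{proof}
After extending scalars there is a linear form $\lambda$ on $W$ with $\lambda(u_i)\ne0$ for all $i$.
The form $\lambda\circ(g-1)$ sends $v_i$ to $b_i(g)\lambda(u_i)$ and $u_i$ to zero. These forms span a space of dimension at least
$\dim B$ that does not contain $\lambda$.
\end{proof}

\subsection{}
We begin with the prime two.

\begin{prop}\label{prop:two}
If $(N,G)$ is admissible and $G$ is a $2$-group, then $|G|\leq2^{28}$.
\end{prop}

\begin{proof}
For $n\leq15$ Minkowski's bound is at most $2^{26}$, so assume $2\leq d\leq5$.
Decompose $V$ into $t$ irreducible summands, $n_1$ of them of dimension one. In each of the others, the $2$-group $G$
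preserves a partition of the lines into pairs. This gives planes $\Pi_1,\ldots,\Pi_a$ permuted by $G$, with $n=2a+n_1$.
The stabilizer of $\Pi_i$ acts on it irreducibly and by signed permutations. So it induces a rotation of order four.

Let $z_i\in\GL(V)$ be $-1$ on $\Pi_i$ and the identity on all other lines. We say that $\Pi_i$ has \emph{type $0$} if $z_i\notin G$.
If $z_i\in G$, the rotation shows that $N\cap\Pi_i$ has an orthogonal basis $e_i,e_i'$ with
$(e_i)^2=(e_i')^2=-2c_i$. Here $c_i\geq2$, as there are no roots. By Lemma \ref{lem:D},
$$D(z_i)=\langle e_i/c_i,\,e_i'/c_i\rangle\simeq(\ZZ/c_i\ZZ)^{\oplus2}.$$
We call $\Pi_i$ \emph{even} or \emph{odd} according to the parity of $c_i$, and we replace its two lines by $\QQ e_i$ and $\QQ e_i'$.
These are spanned by the shortest vectors of $N\cap\Pi_i$, so $G$ still permutes the $n$ lines.
All planes in one summand have the same type. Let $a_0,a_\ev,a_\od$ count the planes, and $t_0,t_\ev,t_\od$ the summands,
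of each type.

Let $C\subset\FF_2^n$ be the group of sign changes contained in $G$, and $x$ its codimension.
An element of $G$ preserving every plane defines a vector in $\FF_2^a$, which records the planes whose two lines it exchanges.
Let $B\subset\FF_2^a$ be the space of these vectors, and $y$ its codimension. The permutation group induced on the planes has $t-n_1$ orbits,
hence order at most $2^{a-(t-n_1)}$. Altogether
$$\log_2|G|\leq2n-s,\qquad\text{where } s:=x+y+t .$$
So we are done whenever $s\geq14-2d$. Each type of plane gives an estimate.

\smallskip
i) Let $b_0$ be the dimension of the projection of $B$ to the coordinates of type $0$. If $a_0>0$, apply Lemma \ref{lem:shear} to
$W=\FF_2^n/C$, with $v_i$ the sign change of one line in $\Pi_i$ and $u_i=z_i$. This gives $x>b_0$.

ii) Define $b_\ev$ similarly. If $a_\ev>0$, apply Lemma \ref{lem:shear} to $W=A_N[2]$, with $v_i=e_i/2$ and $u_i=(e_i+e_i')/2$.
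This gives $b_\ev\leq d-1$.

iii) Let $q$ be an odd prime. The classes $e_i/q,e_i'/q\in A_N[q]$, for all $i$ with $q\mid c_i$, are linearly independent, because the
involutions $z_i$ separate the planes. So the odd summands with $q\mid c_i$ have total dimension at most $d$.
In particular each odd summand has dimension at most $d$.
\smallskip

Put $w:=t_\ev+\max(0,a_\ev-d+1)$. As $y\geq(a_0-b_0)+(a_\ev-b_\ev)$, i) and ii) yield
\begin{equation}\label{eq:s}
s\geq n_1+(a_0+t_0)+w+t_\od ,
\end{equation}
and $x$ may be added to the right hand side if $a_0=0$.

Suppose $d\leq3$. Dimensions of summands are powers of two, so $t_\od=a_\od$ by iii). Also $w\geq a_\ev-d+2$. Hence
$$s\geq n_1+a-d+2\geq\lceil n/2\rceil-d+2 .$$
This is $10$ for $d=2$ and $8$ for $d=3$, as required.

Suppose $d\in\{4,5\}$. Now iii) gives $t_\od\geq a_\od/2$. If every even summand has at most two planes, then $w\geq t_\ev\geq a_\ev/2$.
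Otherwise $a_\ev\geq4$ and $w\geq t_\ev+a_\ev-d+1$, with $t_\ev\geq2$ if $a_\ev=5$. So $w\geq a_\ev/2$ except in the case
\begin{equation}\label{eq:exc}
d=5,\qquad a_\ev=4,\qquad t_\ev=w=1 .
\end{equation}
Outside this case $s\geq n_1+a/2=(n+3n_1)/4$. For $d=5$ this gives $s\geq4$, as required.

For $d=4$ we have $n=17$ and $n_1\geq1$, so $s\geq5$, and we must exclude equality. Equality forces $n_1=1$, $a=8$, $a_0=x=0$,
$t_\od=a_\od/2$ and $w=a_\ev/2$. The last condition implies $a_\ev\leq4$. So there are two odd summands of dimension four.
Choose primes $q$ and $q'$ dividing their respective numbers $c_i$. By iii), $q\ne q'$, and $A_N[q]$ and $A_N[q']$ have dimension $d$ and are
spanned by classes from the first and the second summand respectively. As $x=0$, the sign change of a single line of the first
summand lies in $G$. It has determinant $-1$ on $A_N[q]$ and $+1$ on $A_N[q']$. By Lemma \ref{lem:det} this contradicts (A3).

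In the case (\ref{eq:exc}) we have $s\geq n_1+a/2-1\geq3$. If $|G|\geq2^{29}$, then equality holds throughout. So the summands have
dimensions $8,4,4$ and $x=y=0$. The images of $G$ on the summands have orders at most $2^{15},2^7,2^7$, hence $G$ is their product and
the orders are these. The first factor $H$ is then conjugate to a Sylow subgroup of $\mu_2\wr\mathfrak S_8$. It contains an
element $g$ with characteristic polynomial $\Phi_{16}$ on $K=N_H$. Thus $A_K$ is a cyclic
$\ZZ[\zeta_{16}]$-module, with $2$-part $\ZZ[\zeta_{16}]/(\zeta_{16}-1)^e$ for some $e$.

As $x=y=0$, the group $H$ also contains the rotation $r$ of a single even plane $\Pi_i$. The class $(e_i'-e_i)/2c_i\in D(r)$
has order $2c_i$, which is divisible by four. Since $D(r)\subset D(H)$ embeds into $A_K$, we get $e>8$.
Then $D(g)\simeq(g-1)A_K$ needs eight generators, contradicting $d=5$.
\end{proof}

\subsection{}
Next let $G$ be a $3$-group, and let $\omega$ be a primitive cube root of unity. For $n\leq15$ Minkowski's bound is at most $3^9$,
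so we assume $d\leq5$.

The non-trivial summands of $V$ consist of $m\leq9$ lines over $\QQ(\omega)$. In the summands with three or nine lines, the lines are grouped into
triples permuted by $G$. Let $\Theta_1,\ldots,\Theta_a$ be the six-dimensional rational spaces spanned by these triples.
Let $C_i\subset\mu_3^m$ be the group, of order nine, of elements supported on the $i$-th triple whose entries have product one.
We call $\Theta_i$ \emph{rich} if $C_i\subset G$.

\begin{lem}\label{lem:rich}
Let $\Theta_i$ be rich and $K=N\cap\Theta_i$.\\
i) The order of $A_K$ is a power of three and at least $3^5$.\\
ii) The group $C_i$ acts non-trivially on $W_i:=D(C_i)[3]$.\\
iii) $\dim W_i\geq3$.
\end{lem}

\begin{proof}
Consider $g=(\omega,\omega^{-1},1)$ and $z=(\omega,\omega,\omega)$ in $C_i$. The stabilizer $H\subset G$ of $\Theta_i$ permutes its three lines
transitively. So it acts absolutely irreducibly over $\QQ(\omega)$, and $z$ is a commutator of $g$ with an element of $H$.

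i) Let $q\ne3$ be prime. The two eigenspaces of $z$ in $K\otimes\bar\FF_q$ are totally isotropic irreducible $H$-modules.
So the form on $K/qK$ is either non-degenerate or zero. In the second case $\dim D(z)[q]=6>d$, because $z-1$ is invertible on $K\otimes\ZZ_q$.
Hence $|A_K|$ is a power of three. The lattice $K(-1)$ has minimum at least four, and the Hermite constant satisfies $\gamma_6^6=64/3$.
This gives $|A_K|\geq192$.

ii) We use the following remark, which holds because $(\omega-1)^2$ is three times a unit.
\begin{itemize}
\item[($\ast$)] If $\omega-1$ kills the $3$-torsion of a $\ZZ[\omega]$-module of $3$-power order, it kills the module.
\end{itemize}
Let $L=N_{\langle g\rangle}\subset K$, a lattice of rank four. Away from three it is an orthogonal summand of $K$, so $|A_L|$ is a power of three.
From $\gamma_4^4=4$ we get $|A_L|\geq64$, hence $|A_L|\geq3^4$. If $3A_L=0$, then $L(1/3)$ would be an even unimodular definite lattice of rank four,
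which does not exist. So $g-1$ does not kill $D(g)\simeq(g-1)A_L$. By ($\ast$), $g$ acts non-trivially on $D(g)[3]\subset W_i$.

iii) Suppose $\dim W_i\leq2$. Then the $3$-group $H$ acts on $W_i$ through an abelian quotient, so $z$ acts trivially on $D(z)[3]\subset W_i$.
By ($\ast$), $z-1$ kills $D(z)\simeq(z-1)A_K$, i.e.\ $3A_K=0$. Therefore $D(C_i)=W_i$ has index at least $27$ in $A_K$.
Since $(z-1)K^*$ has index $27$ in $K^*$, it follows that $(g-1)K^*\subset(z-1)K^*$.
The endomorphism $(g-1)/(z-1)$ of the $\ZZ[\omega]$-module $K^*$ has eigenvalues $1,\omega+1,0$, whose differences are units.
So $K^*$, and with it $K$, is the sum of its intersections with the three lines. The lines are orthogonal, being non-isomorphic
rational representations of $C_i$, and they are permuted by $H$. Thus $K\simeq A_2(-c)^{\oplus3}$.
Now $3A_K=0$ forces $c=1$, so $K$ has roots, a contradiction.
\end{proof}

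\begin{prop}\label{prop:three}
If $(N,G)$ is admissible and $G$ is a $3$-group, then $|G|\leq3^9$.
\end{prop}

\begin{proof}
Let $x$ be the codimension of $C=G\cap\mu_3^m$ in $\mu_3^m$. The elements of $G$ preserving all $\Theta_i$ permute each triple cyclically, and this
defines a subspace $B\subset\FF_3^a$. Let $\epsilon=1$ if there is a summand with nine lines, and $\epsilon=0$ otherwise. Then
$$\log_3|G|=m-x+\dim B+\epsilon .$$

Suppose first that $x=0$ and $B=\FF_3^a$. Then every $\Theta_i$ is rich, and $G$ contains an element $g_i$ supported on $\Theta_i$ with
characteristic polynomial $\Phi_9$ there. By Lemma \ref{lem:rich}\,i), $A_{N\cap\Theta_i}\simeq\ZZ[\zeta_9]/(\zeta_9-1)^e$ with $e\geq5$.
So $D(g_i)[3]$ has dimension at least four, and $g_i$ fixes only a line in it. Moreover $g_i$ is the identity on $D(g_j)$ for $j\ne i$.
We conclude:
\begin{equation}\label{eq:full}
\text{if $x=0$ and $B=\FF_3^a$, then $d\geq4$ for $a=1$ and $d\geq7$ for $a\geq2$.}
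\end{equation}

For $m\leq8$, the inequality $|G|>3^9$ would force $m=8$, $a=2$, $x=0$ and $B=\FF_3^2$. This is excluded by (\ref{eq:full}).

Let $m=9$, so that $d\leq3$. We need $x\geq\dim B+\epsilon$. If $\Theta_i$ and $\Theta_j$ are distinct and rich, then $C_j$ acts trivially on $W_i$ and non-trivially on $W_j$.
So $\dim(W_i+W_j)\geq4$, which is impossible. Hence at most one triple is rich. If one is, then $\epsilon=0$, as richness is preserved by $G$.

Let $I$ be the set of triples that are not rich. If $I$ is empty, then $a\leq1$ and the claim follows from (\ref{eq:full}).
Otherwise consider $W=\mu_3^m/C$. For $i\in I$, the cyclic permutation $\sigma_i$ of the $i$-th triple acts non-trivially on the image in $W$ of the
corresponding factor $\mu_3^3$, because $(\sigma_i-1)\mu_3^3=C_i\not\subset C$. So this image contains a vector $v_i$ for which $u_i=(\sigma_i-1)v_i$ is non-zero and fixed.
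Lemma \ref{lem:shear} gives $x\geq b+1$, where $b$ is the dimension of the projection of $B$ to $\FF_3^I$.
If no triple is rich, then $\dim B=b$. If one is rich, then $\dim B\leq b+1$ and $\epsilon=0$. In both cases $x\geq\dim B+\epsilon$.
\end{proof}

\subsection{}
It remains to show that all exponents are attained. Let $K$ be an even positive definite lattice without vectors of square two, and put
$N=\langle2\rangle\oplus K(-1)$. If
\begin{equation}\label{eq:strict}
\ell(A_N)<d=21-\rk\,K,
\end{equation}
then $(N,G)$ is admissible for every $G\subset\OO(K)$. Indeed, (A1) is Nikulin's criterion \cite[Cor.\ 1.12.3]{Ni}, (A2) is clear,
and (A3) follows from Lemma \ref{lem:det}\,i). Here are the lattices we use.

\smallskip
i) Let $K=\{y\in\ZZ^{16}\mid\sum y_i\text{ even}\}$, with the diagonal form in which each of $3,5,7,11$ occurs four times.
Then $\ell(A_N)=4<5$. The group $(\mu_2\wr\mathfrak S_4)^4$ acts and has order $2^{28}\cdot3^4$.

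ii) Let $K=E_6(5)\oplus E_6(7)\oplus A_2(11)$. Then $\ell(A_N)=6<7$, and $3^9$ divides the order of $W(E_6)^2\times W(A_2)$.

iii) Let $K=A_4(3)\oplus A_4(7)\oplus A_4(11)\oplus A_4(13)$. Then $\ell(A_N)=4<5$, and $(\ZZ/5\ZZ)^4$ acts.

iv) Let $p\leq19$ be prime. Choose a prime $q\equiv1\bmod p$ and $\zeta\in\FF_q^\times$ of order $p$, and put
$$K=\Big\{y\in A_{p-1}\subset\ZZ^p\ \Big|\ \sum y_i\zeta^i=0\text{ in }\FF_q\Big\}.$$
This lattice contains no vector of square two and is preserved by the cyclic shift of coordinates. Its determinant is $pq^2$, so
$\ell(A_N)\leq2<22-p$.

v) Let $M\supset A_6^{\oplus3}$ be the overlattice of index seven given by $(1,2,3)\in(\ZZ/7\ZZ)^3$. Each non-trivial coset has minimum
$\frac67+\frac{10}7+\frac{12}7=4$. So $M$ is even, and its vectors of square two lie in $A_6^{\oplus3}$. The three cyclic shifts act trivially
on the discriminant group of $A_6^{\oplus3}$ and hence preserve $M$. Define $K\subset M$ by imposing the congruence of iv) on the three components, with
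$q=29,43,71$ respectively. Then $K$ has no vectors of square two, $\ell(A_N)\leq2<3$, and $(\ZZ/7\ZZ)^3$ acts.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The Sylow subgroups of $G_X$ are admissible by Proposition \ref{prop:nec}. So the divisibility follows from Minkowski's bound and
Propositions \ref{prop:two} and \ref{prop:three}. By Theorem \ref{thm:main}, the pairs i)--v) come from K3 surfaces over number fields.
They show that each of $2^{28}$, $3^9$, $5^4$, $7^3$, $11$, $13$, $17$ and $19$ divides some $[k_X:k]$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Br}]
Over a number field, the Hochschild--Serre spectral sequence gives $\Br_1(X)/\Br_0(X)\simeq H^1(G_X,\Pic(X_{\bar k}))$.
This group is killed by $|G_X|$, so only primes $p\leq19$ occur. For the lattice iv) with $G=\langle g\rangle$ generated by the shift,
$H^1(G,N)=K/(g-1)K\simeq\ZZ/p\ZZ$. Now apply Theorem \ref{thm:main}.
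\end{proof}

\begin{remark}
The number field in Theorem \ref{thm:main} depends on $(N,G)$, and the proof does not bound its degree. Which pairs occur over $\QQ$ is a different
question. Also, Theorem \ref{thm:bound} is optimal with respect to divisibility, as in \cite{GK}. Theorem \ref{thm:main} turns the analogue of
R\'emond's problem, the largest value of $[k_X:k]$, into a question about lattices, but we do not determine that value here.
\end{remark}

\end{document}
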